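# Cost-Preserving Unsplittable Flows in Outerplanar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unsplittable multicommodity flow sends each demand along a single path. Let $D$ denote the largest demand. Alemán-Espinosa and Kumar proved that a fractional flow in an undirected outerplanar graph can be made unsplittable while adding only $O(D)$ to the load of each edge. Their rounding does not control the cost of the flow. Swamy, Traub, Vargas Koch and Zenklusen obtained such a bound at no increase in cost when the graph is a cycle. We show that cost can be preserved in every outerplanar graph: for any nonnegative edge costs, a polynomial-time algorithm finds an unsplittable flow that is no more expensive than the fractional one and exceeds its loads by at most $14D$. We also show that the statement fails for two natural extensions. In directed outerplanar graphs, and in undirected planar graphs with all terminals on the outer face, preserving the cost can force an increase of $\Omega(\log n/\log\log n)\cdot D$.

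## 1 Introduction

Let $G=(V,E)$ be a simple undirected graph on $n$ vertices. We are given commodities $i\in[k]:=\{1,\dots,k\}$, each with endpoints $s_i\ne t_i$ and a demand $d_i>0$, and we put $D:=\max_i d_i$. A *flow* distributes each demand $d_i$ among the $s_i$–$t_i$ paths. It is *unsplittable* if every commodity uses one path only. The *load* $x_e$ of an edge is the total amount sent through it, and we refer to a flow by its load vector $x$. For edge costs $c\in\mathbb R^E_{\ge0}$, the *cost* of the flow is $c^\top x$. The *cost-preserving rounding problem* is to turn a given flow $x$ into an unsplittable flow $y$ with

$$c^\top y\le c^\top x\qquad\text{and}\qquad y_e\le x_e+\alpha D\quad\text{for all }e\in E,$$

where $\alpha$ is a constant independent of the instance.

The problem goes back to single-source flows. There, Dinitz, Garg and Goemans [DGG99] achieved $\alpha=1$ without costs, and Goemans conjectured that costs can be included. With arbitrary sources and sinks, the graph has to be restricted even when there are no costs. For cycles this is the ring loading problem. The bound $\alpha=\frac32$ of Schrijver, Seymour and Winkler [SSW98] was lowered to $\frac{19}{14}$ by Skutella [Sku16], to $\frac{13}{10}$ by Däubel [Däu22] and to $\frac54$ by Unda [Und26].

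A graph is *outerplanar* if it has a plane drawing with all vertices on the outer face. For these graphs, still without costs, Shapley and Shmoys [SS24] proved a bound that is logarithmic in the number of faces. Alemán-Espinosa and Kumar [AK25] obtained the constant $3.6$. Alemán Espinosa and Schlomberg [AS26] showed that the optimal constant lies between $\frac43$ and $2$. They also remark that no other nontrivial class of undirected graphs is known to admit a constant for arbitrary demands.

Much less is known with costs. Swamy, Traub, Vargas Koch and Zenklusen [STVZ26] extended a technique of Linhares and Swamy [LS18] and solved the problem on cycles with $\alpha=\frac{13}{5}$. Their technique needs a rounding that bounds the change of load in both directions and stays on a face of the flow polytope. The algorithms of [AK25, AS26] reroute flow by means of the cut condition and give upper bounds only. To our knowledge, it was open whether any constant $\alpha$ suffices for outerplanar graphs with costs.

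**Our contributions.** We answer this question affirmatively.

**Theorem 1.** *Let $x$ be a flow in an outerplanar graph, and let $c\in\mathbb R^E_{\ge0}$. There is an unsplittable flow $y$ with $c^\top y\le c^\top x$ and $y_e\le x_e+14D$ for every edge $e$. For rational input, it can be computed in polynomial time.*

In particular, if capacities are given, then the minimum cost of a feasible fractional flow is attained or beaten by an unsplittable flow that exceeds no capacity by more than $14D$.

It also follows that every flow $x$ dominates a convex combination of unsplittable flows from the set $Y:=\{y: y_e\le x_e+14D\text{ for all }e\}$. Otherwise a hyperplane separating $x$ from $\operatorname{conv}(Y)+\mathbb R^E_{\ge0}$ would give costs that contradict Theorem 1.

We derive Theorem 1 from a two-sided bound for flows on shortest paths.

**Theorem 2.** *Let $G$ be outerplanar with positive edge lengths $\ell$, and let $x$ be a flow that uses only shortest paths. There is an unsplittable flow $y$ that uses only shortest paths and satisfies $|y_e-x_e|\le7D$ for every edge $e$. For rational input, it can be computed in polynomial time.*

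The proof decides, face by face, on which side each commodity passes. After uncrossing, every face poses a ring loading problem in which an interval of the decisions is already fixed by a neighbouring face. We complete this interval with a forward and a backward greedy walk, as used for rings in [SSW98, Sku16, Däu22]. The two walks need not agree where they meet, and these defects could accumulate along a sequence of faces. The main step is to place them so that no face inherits more than one.

In Section 4 we show that Theorem 1 extends neither to directed outerplanar graphs nor to the Okamura–Seymour setting [OS81], in which the graph is planar and all endpoints lie on one face.

**Further Related Work.** Goemans' conjecture with $\alpha=1$ was refuted by Rybin; see [RHQ26]. For general single-source instances, the best cost-preserving bound we are aware of is $\alpha=O(\log k)$ [SMC26]. Traub, Vargas Koch and Zenklusen [TVZ24] obtained $\alpha=2$ for planar single-source instances. Majthoub Almoghrabi, Skutella and Warode [MSW25] obtained $\alpha=1$ for multicommodity flows in two-terminal series-parallel digraphs. Their result does not cover undirected cycles or outerplanar graphs.

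**Outline.** Section 2 describes flows by labels on the dual tree and collects elementary facts. Section 3 proves Theorems 2 and 1. The lower bounds are in Section 4, and Section 5 lists open questions.

## 2 Preliminaries

Throughout this section we are in the setting of Theorem 2, and $\operatorname{dist}$ refers to the lengths $\ell$. We first simplify the instance.

An edge that is not a shortest path between its ends carries no flow, and we delete it. All $s_i$–$t_i$ paths pass through the same blocks of the remaining graph, entering and leaving each block at the same vertices. We may therefore treat the blocks separately, and bridges need no rounding. Hence we assume that *$G$ is 2-connected and every edge is a shortest path*.

Place the vertices $v_1,\dots,v_n$ of the outer cycle clockwise on a circle and draw the edges as straight segments. They cut the disc into the inner faces of $G$ and $n$ circular segments. These regions are the *nodes* of a tree $T$, in which two nodes are adjacent if they share an edge of $G$. We identify the edges of $T$ with those of $G$. The leaves of $T$ are the circular segments, and we identify each leaf with the midpoint of its arc.

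We root $T$ at an arbitrary leaf. For any other node $F$, the edge to its parent divides the circle into two arcs. We denote the arc on the side of $F$ by $Q_F$. If $F$ is an inner face, the arcs of its children subdivide $Q_F$.

Each endpoint $s_i$ or $t_i$ is represented by its own point on the circle, called a *terminal*. It lies slightly clockwise of the corresponding vertex, before the next leaf, and all $2k$ terminals are distinct. Let $A_i$ be one of the two arcs between the terminals of $i$, and let $\chi_i$ be its indicator function.

**Definition 1.** A *labeling* $z$ assigns a value $z_i(F)\in[0,1]$ to each commodity $i$ and node $F$, such that $z_i(p)=\chi_i(p)$ for every leaf $p$. Its load on the edge $e$ between nodes $F$ and $F'$ is

$$x(z)_e:=\sum_i d_i\,|z_i(F)-z_i(F')|.$$

The choice of $A_i$ is immaterial. We may *flip* a commodity, replacing $A_i$ by the other arc and $z_i$ by $1-z_i$.

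The *cut* of a $\{0,1\}$-valued function on the nodes is the set of edges across which it changes. The *level sets* of $z_i$ are the functions $\mathbf 1[z_i>\theta]$ for $\theta\in[0,1)$. Put $L:=\sum_i d_i\operatorname{dist}(s_i,t_i)$.

**Observation 1.** *Every $s_i$–$t_i$ path is the cut of an integral labeling of commodity $i$. Every labeling satisfies $\ell^\top x(z)\ge L$, with equality if and only if the cut of every level set of every $z_i$ is a shortest $s_i$–$t_i$ path.*

*Proof.* The edges at a vertex $v$ form the path in $T$ between the two leaves next to $v$. The function $\chi_i$ differs on these leaves exactly when $v\in\{s_i,t_i\}$. So the cuts of the integral labelings of $i$ are exactly the edge sets whose vertices of odd degree are $s_i$ and $t_i$. Such a set contains an $s_i$–$t_i$ path. Since $|z_i(F)-z_i(F')|$ is the average of the same quantity over the level sets, and lengths are positive, the claim follows. ∎

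We call $z$ *geodesic* if $\ell^\top x(z)=L$. An integral geodesic labeling is thus an unsplittable flow on shortest paths.

**Definition 2.** A *rounding* of $z$ is an integral labeling $Z$ such that, for all $i$,

- (R1) $Z_i(F)=z_i(F)$ whenever $z_i(F)\in\{0,1\}$, and
- (R2) for adjacent nodes, $Z_i(F)<Z_i(F')$ implies $z_i(F)<z_i(F')$.

Given (R1), condition (R2) holds automatically on an edge if $z_i$ is integral at one of its two nodes.

**Observation 2.** *Every rounding $Z$ of a geodesic labeling $z$ is geodesic.*

*Proof.* For small $\eta>0$, the vector $z+\eta(z-Z)$ is a labeling by (R1). By (R2), its load is $(1+\eta)x(z)-\eta x(Z)$. Observation 1 gives $L\le(1+\eta)L-\eta\,\ell^\top x(Z)$, so $\ell^\top x(Z)\le L$. ∎

The next fact follows from the standard decomposition of a metric into circular splits [BD92]. We include the argument.

**Observation 3.** *Every edge $e$ lies on a leaf-to-leaf path $R$ of $T$ such that each shortest path of $G$ has at most one edge in $R$.*

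*Proof.* For distinct $a,b\in[n]$, let $R_{ab}$ be the path in $T$ between the leaves at $v_av_{a+1}$ and $v_bv_{b+1}$, with indices taken cyclically. In $G$, it is the cut of the vertex set $\{v_{a+1},\dots,v_b\}$. Define

$$2\lambda_{ab}:=\operatorname{dist}(v_a,v_b)+\operatorname{dist}(v_{a+1},v_{b+1})-\operatorname{dist}(v_a,v_{b+1})-\operatorname{dist}(v_{a+1},v_b).$$

Any $v_a$–$v_b$ path meets any $v_{a+1}$–$v_{b+1}$ path. Exchanging their tails shows that $\lambda_{ab}\ge0$. By telescoping, $\operatorname{dist}(u,v)$ is the sum of $\lambda_{ab}$ over the unordered pairs $\{a,b\}$ for which $R_{ab}$ separates $u$ from $v$.

Every edge is a shortest path, so every path $P$ has length $\sum\lambda_{ab}|P\cap R_{ab}|$. Hence a shortest path has at most one edge in each $R_{ab}$ with $\lambda_{ab}>0$. Since $\ell_e>0$, one of these contains $e$. ∎

We call such a path $R$ *tight*. Our last tool is the greedy step from ring loading.

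**Definition 3.** A finite, possibly empty sequence of reals is *balanced* if every sum of consecutive entries lies in $[-D,D]$.

A balanced sequence stays balanced if we negate it or pass to a consecutive subsequence. By convexity, it also stays balanced if its first or last entry is multiplied by a factor in $[0,1]$.

**Observation 4** (see [SSW98, Sku16, Däu22]). *Let $u,v\ge0$ with $u+v\le D$. One of the numbers $v$ and $-u$ can be appended to a given balanced sequence so that it stays balanced. The same holds for prepending.*

*Proof.* A sequence is balanced exactly when its partial sums, including the empty one, lie in an interval of length $D$. If $s$ is the last partial sum, then $s+v$ and $s-u$ cannot both lie outside this interval. To prepend, reverse the sequence. ∎

## 3 Upper Bound for Outerplanar Graphs

We first shortcut and uncross the flow of Theorem 2. We then round the resulting labeling, and finally undo the shortcuts.

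Call an inner face $F$ *flat* if it has an edge $e_F$ that is exactly as long as the rest $P_F$ of its boundary. This *long edge* is strictly longer than every other edge of $F$, and $P_F$ is a shortest path. Let $\sigma_F\in\mathbb R^E$ be $+1$ on $P_F$, be $-1$ on $e_F$, and vanish elsewhere. Thus $\sigma_F$ moves one unit of load from $e_F$ to $P_F$, and $\ell^\top\sigma_F=0$.

A commodity $i$ and its two terminals are *active* at a node $F$ if $0<z_i(F)<1$.

**Lemma 1.** *There are a geodesic labeling $z$ and numbers $g_F\ge0$, one for each flat face, such that $x=x(z)+\sum_Fg_F\sigma_F$ and the following hold under any choice of flips.*

*(a) If both terminals of $i$ lie on the same side of an edge $e$, then $z_i$ is constant, and hence integral, on the nodes on the other side of $e$.*

*(b) Let $F$ be an inner face with parent $F'$. If $A_i\cap Q_F\subsetneq A_j\cap Q_F$, $z_i(F)>0$ and $z_j(F)<1$, then $z_i(F')\ge z_i(F)$ and $z_j(F')\le z_j(F)$.*

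*(c) The terminals of any two commodities that are active at the same node alternate around the circle.*

*Proof.* Consider all pairs $(z,g)$, where $z$ is a labeling and $g\ge0$, that satisfy

$$x(z)+\sum_Fg_F\sigma_F\le x.\tag{1}$$

Averaging the labelings of the paths of $x$ gives such a pair with $g=0$. Multiplying (1) by $\ell$ and using $\ell^\top x=L$ shows that every solution satisfies (1) with equality and has $z$ geodesic. The solutions form a polytope, since the entries of each $\sigma_F$ sum to at least $1$.

Order the inner faces so that parents precede children. We first maximize $\sum_Fg_F$. Subject to this, we lexicographically minimize the functions

$$\Psi_F(z):=\sum_i d_i\int_{Q_F}|z_i(F)-\chi_i(p)|\,dp$$

in the chosen order. They are affine in $z$ and invariant under flips. With a rational parametrization of the circle, this amounts to $O(n)$ linear programs of polynomial size.

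(a) Suppose that $z_i$ is not constant on the other side of $e$. Then the shortest path $P$ of some level set uses an edge on that side other than $e$. So $P$ visits both ends of $e$ without using $e$, that is, $P$ has a chord.

Choose a chord $f$ spanning as few edges of $P$ as possible. Together with the spanned subpath it forms an induced cycle, which bounds an inner face $F$. Both $f$ and the subpath are shortest paths, so $F$ is flat with $e_F=f$.

Write $z_i$ as the average of its level sets, and let $\eta>0$ be the weight of the one belonging to $P$. Replace it by the labeling of the path that uses $f$ instead of $P_F$. The new load is at most $x(z)-\eta d_i\sigma_F$. We can therefore increase $g_F$ by $\eta d_i$, a contradiction.

(b) Suppose that $z_i(F')<z_i(F)$ or $z_j(F')>z_j(F)$. Let $U$ be the set of nodes in the subtree rooted at $F$ at which $z_i>0$ and $z_j<1$. It contains $F$. It contains no leaf, because $\chi_i\le\chi_j$ on $Q_F$. On $U$, decrease $d_iz_i$ and increase $d_jz_j$ by the same small $\eta>0$.

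Only edges with exactly one node in $U$ can change their load. On each of them, one of the two commodities loses $\eta$ and the other gains at most $\eta$. For the edge between $F$ and $F'$ this follows from our supposition. For any other such edge, the node outside $U$ has $z_i=0$ or $z_j=1$. Hence (1) is preserved.

The functions $\Psi$ of earlier faces do not change, while $\Psi_F$ drops by $2\eta\,(|A_j\cap Q_F|-|A_i\cap Q_F|)>0$, where $|\cdot|$ denotes arc length. This is a contradiction.

(c) If the terminals of $i$ and $j$ do not alternate, we may flip so that $A_i\subset A_j$. It suffices to show that no node has $z_i>0$ and $z_j<1$. Suppose that $F$ is such a node closest to the root. It is not a leaf. If $A_i\cap Q_F=A_j\cap Q_F$, then neither commodity has a terminal in $Q_F$, and (a) gives $z_i(F)=z_j(F)\in\{0,1\}$, which is impossible. Otherwise (b) shows that the parent of $F$ is also such a node, a contradiction. ∎

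Fix $z$ and $g$ as in Lemma 1. For a rounding $Z$, a node $F$ and a leaf $p$, put

$$\Delta(F,p):=\sum_i d_i\bigl(|Z_i(F)-\chi_i(p)|-|z_i(F)-\chi_i(p)|\bigr).$$

This is the change in the amount of flow that separates $F$ from $p$. The following lemma is the core of the proof.

**Lemma 2.** *There is a rounding $Z$ of $z$ with $|\Delta(F,p)|\le3D$ for all nodes $F$ and leaves $p$.*

*Proof.* Let $\tau$ be a terminal of a commodity $i$ that is active at $F$. Flip $i$ so that $A_i$ ends at $\tau$ in clockwise direction, and call

$$d_i\,\bigl(Z_i(F)-z_i(F)\bigr)$$

the *step* of $\tau$ at $F$. The two terminals of a commodity have opposite steps. The two choices of $Z_i(F)$ give steps $v$ and $-u$ with $u,v\ge0$ and $u+v=d_i$. So Observation 4 applies whenever (R2) permits both choices.

We define $Z$ from the root downwards, using (R1) for all commodities that are not active. We maintain the following invariant.

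> (I) If $F'$ has been labeled and $F$ is a child of $F'$, then the steps at $F'$ of the terminals in $Q_F$ that are active at $F'$, read clockwise, form a concatenation of two balanced sequences.

Nothing is active at a leaf. Hence (I) holds at the root, and $\Delta(F,p)=0$ if $F$ is a leaf.

Now let $F$ be an inner face whose parent $F'$ has been labeled, and write $Q:=Q_F$. By Lemma 1(a), every commodity active at $F$ has a terminal in $Q$. Call it *old* if it has one terminal there and *new* if it has two. Again by (a), no commodity with two terminals in $Q$ is active at $F'$. In particular, both labels at $F$ are permitted for each new commodity.

**Step 1: the old commodities.** We label them so that the steps of their terminals in $Q$ form a concatenation of two balanced sequences. If there are at most two old commodities, we keep their labels from $F'$, since a single step is balanced.

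Otherwise, flip every commodity $h$ that has exactly one terminal $\tau_h$ in $Q$ so that $A_h$ ends at $\tau_h$. The sets $A_h\cap Q$ then increase strictly with $\tau_h$. Let $i$ be the first and $j$ the last old commodity in this order. Lemma 1(b) gives

$$z_i(F')\ge z_i(F)\qquad\text{and}\qquad z_j(F')\le z_j(F).$$

Suppose that $\tau_h$ lies strictly between $\tau_i$ and $\tau_j$. Then $z_h(F')\le z_h(F)$: this is trivial if $z_h(F)=1$, and otherwise it follows from (b) applied to $(i,h)$. In the same way, $(h,j)$ gives the reverse inequality. So $z_h(F')=z_h(F)$. We keep the labels of all these commodities, which leaves their steps unchanged.

By (I), the steps at $F'$ of the active terminals from $\tau_i$ to $\tau_j$ form a concatenation of two balanced sequences. It remains to update its two ends. For $i$ there are two cases.

- If $Z_i(F')=0$ or $z_i(F')=z_i(F)$, then $i$ is active at $F'$, and we keep its label. This multiplies the first step by a factor in $[0,1]$.
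- Otherwise $Z_i(F')=1$ and $z_i(F')>z_i(F)$, so both labels are permitted at $F$. We delete the previous step of $\tau_i$, if it had one, and prepend a new step by Observation 4.

We treat $j$ in the same way at the other end, with the roles of $0$ and $1$ exchanged.

**Step 2: the new commodities.** Suppose that $m$ commodities are active at $F$, of which $\nu$ are new. Number their terminals $1,\dots,2m$ clockwise from the beginning of $Q$. By Lemma 1(c), terminals $h$ and $h+m$ belong to the same commodity. Write $(a,b]$ for the terminals $a+1,\dots,b$.

The arc $Q$ contains $(0,m+\nu]$. The new commodities occupy $(0,\nu]$ and $(m,m+\nu]$. By Step 1, there is a $b$ with $\nu\le b\le m$ such that the steps on $(\nu,b]$ and those on $(b,m]$ are balanced.

The arcs of the children of $F$ divide $(0,m+\nu]$ into consecutive segments. By Lemma 1(a), no segment contains both terminals of a commodity, so each has at most $m$ terminals. Choose a segment $(b^-,b^+]$ with $b^-\le b\le b^+$, and put

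$$a:=\min\{b^-,\nu\}.$$

Then $a\le b^-$ and $b^+\le m+a$.

Using Observation 4, extend $(\nu,b]$ backwards to a balanced sequence $X$ on $(a,b]$. Likewise, extend $(b,m]$ forwards to a balanced sequence $Y$ on $(b,m+a]$. The first extension labels the new commodities with a terminal in $(a,\nu]$, and the second labels those with a terminal in $(0,a]$. So each new commodity is labeled exactly once. Around the circle, the steps at $F$ now form the four balanced blocks

$$X,\quad Y,\quad -X,\quad -Y.$$

We verify (I) for the children of $F$. The chosen segment lies in $(a,m+a]$ and meets only $X$ and $Y$. A segment before it lies in $(0,b]$, which consists of an end of $-Y$ followed by $X$. A segment after it lies in $(b,m+\nu]$, which consists of $Y$ followed by a beginning of $-X$. Hence (I) is maintained.

**Step 3: the bound.** Fix a leaf $p$ and flip all commodities so that $\chi_i(p)=1$. Then $A_i$ ends at the first terminal of $i$ after $p$. Consequently, $-\Delta(F,p)$ is the sum of the $m$ consecutive steps that follow $p$. Since $X$ and $Y$ have $m$ entries together, these steps split into at most three balanced sequences. Thus $|\Delta(F,p)|\le3D$. ∎

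Fix this rounding $Z$, and let $\varepsilon:=x(Z)-x(z)$. By Observation 2, $Z$ is an unsplittable flow on shortest paths. Its errors do not accumulate along tight paths.

**Lemma 3.** *If $R'$ is a subpath of a tight path $R$, then $\bigl|\sum_{e\in R'}\varepsilon_e\bigr|\le6D$. In particular, $|\varepsilon_e|\le6D$ for every edge $e$.*

*Proof.* Let $p$ be an end of $R$. Each level set of a geodesic labeling changes at most once along $R$. Therefore the total load of $z$ on the part of $R$ between $p$ and a node $F$ is $\sum_i d_i|z_i(F)-\chi_i(p)|$, and similarly for $Z$. The sum in question is thus a difference $\Delta(F_2,p)-\Delta(F_1,p)$, and Lemma 2 applies. The last claim follows from Observation 3. ∎

We can now undo the shortcuts.

*Proof of Theorem 2.* Start with the unsplittable flow $Z$ and process the flat faces in order of nonincreasing length of their long edges. At a face $F$, move commodities from $e_F$ to $P_F$ one at a time. Continue as long as the total demand moved at $F$ is less than $g_F-D/2$ and some commodity uses $e_F$. A move preserves the length of the route, so the route remains a shortest path.

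Let $y$ be the final flow, and write the total demand moved at $F$ as $g_F+\gamma_F$. Then $\gamma_F\le D/2$. Call $F$ *starved* if $\gamma_F<-D/2$. In that case $e_F$ was emptied. Later faces add load only to strictly shorter edges, so

$$y_{e_F}=0\quad\text{for every starved face }F.\tag{2}$$

For a node $N$ incident with an edge $e$ in $T$, put $\kappa(N,e):=\gamma_N\,\sigma_N(e)$ if $N$ is a flat face, and $\kappa(N,e):=0$ otherwise. If $e$ joins the nodes $N$ and $N'$, then

$$y_e-x_e=\varepsilon_e+\kappa(N,e)+\kappa(N',e).\tag{3}$$

*Upper bound.* If $y_e=0$, there is nothing to prove. Otherwise, by (2), $e$ is not the long edge of a starved face. Both $\kappa$-terms in (3) are then at most $D/2$, and Lemma 3 gives $y_e-x_e\le7D$.

*Lower bound.* Suppose that a term $\kappa(N,e)$ is less than $-D/2$. Then $N$ is starved, $e\in P_N$, and $\kappa(N,e)=\gamma_N$. Let $f:=e_N$, and let $N''$ be the other node at $f$. Applying (2) and (3) to $f$ gives

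$$\kappa(N,e)=\gamma_N=x_f+\varepsilon_f+\kappa(N'',f)\ge\varepsilon_f+\kappa(N'',f).$$

We repeat this substitution while the remaining $\kappa$-term is less than $-D/2$. It moves away from $e$ in $T$, so it terminates. Doing this on both sides of $e$ yields

$$y_e-x_e\ge\sum_{f\in R'}\varepsilon_f-D,$$

where $R'$ is a path in $T$ through $e$. Walking away from $e$, the path $R'$ enters each of its inner nodes $N$ through $P_N$ and leaves through $e_N$.

Let $R$ be a tight path through $e$. If $R$ enters a flat face $N$ through $P_N$, it must leave through $e_N$, because $P_N$ is a shortest path. Hence $R'$ is a subpath of $R$, and Lemma 3 gives $y_e-x_e\ge-7D$.

Apart from the linear programs in Lemma 1, the construction makes $O(k)$ elementary decisions per face. It therefore runs in polynomial time. ∎

The passage to costs is the Lagrangian argument of [LS18, STVZ26].

*Proof of Theorem 1.* Assume first that $c>0$. Let $x^*$ be a cheapest flow subject to $x^*_e\le x_e+7D$ for all $e$. By linear programming duality, there is a vector $\pi\ge0$ such that $x^*$ has minimum cost among all flows with respect to $\ell:=c+\pi$, and $x^*_e=x_e+7D$ whenever $\pi_e>0$.

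In particular, $x^*$ uses only $\ell$-shortest paths. Let $y$ be the flow obtained from $x^*$ by Theorem 2. Then $y_e\le x_e+14D$ for all $e$, and $y_e\ge x_e$ whenever $\pi_e>0$. As $y$ uses only shortest paths, $\ell^\top y\le\ell^\top x$. Hence

$$c^\top y-c^\top x\le\pi^\top(x-y)\le0.$$

For general $c\ge0$, add some $\eta>0$ to every cost. This gives $c^\top y\le c^\top x+\eta\|x\|_1$. There are finitely many unsplittable flows, so $c^\top y\le c^\top x$ if $\eta$ is small enough. For rational input it suffices that $\eta\|x\|_1<1/q$, where $q$ is a common denominator of $c^\top x$ and all products $c_ed_i$. ∎

## 4 Lower Bounds for Larger Classes

This section shows that no constant bound holds in two neighbouring settings. In a digraph, flows use directed paths and loads are measured on arcs.

**Theorem 3.** *For every integer $r\ge2$, each of the following classes contains an instance with unit demands, $r^{O(r)}$ vertices, costs $c\ge0$ and a flow $x$, such that every unsplittable flow $y$ with $c^\top y\le c^\top x$ has $y_e\ge x_e+r/2$ for some $e$:*

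*(i) digraphs whose underlying graph is outerplanar;*

*(ii) undirected planar graphs with all sources and sinks on the outer face.*

*In (ii), moreover, all loads of $x$ are at most $1$, while every such $y$ has a load of at least $r$.*

The forced increase is thus $\Omega(\log n/\log\log n)\cdot D$. In setting (ii), not even a guarantee of the form $y_e=O(x_e+D)$ is possible. In both constructions, the costs serve to prescribe the shortest paths of each commodity.

### 4.1 Directed Outerplanar Graphs

The first construction realizes Hoffman's example from discrepancy theory, which consists of the sibling sets and root-to-leaf paths of a tree (see [Mat99]).

The gadget $H_1$ has the vertices

$$a,\ u_1,t_1,\ \dots,\ u_r,t_r,\ s_1,\dots,s_r,\ b$$

in this order on a line. Consecutive vertices are joined by forward arcs of cost $0$. The backward arcs are

- $(t_j,u_j)$ of cost $1$, for $j\in[r]$;
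- $(s_1,t_r)$, and $(u_{j+1},t_j)$ and $(s_{j+1},s_j)$ for $j<r$, all of cost $2$;
- $(b,u_j)$ of cost $3r-j$, for $j\in[r]$.

Commodity $j\in[r]$ sends one unit from $s_j$ to $t_j$.

To obtain $H_{q+1}$ from $H_1$, replace each forward arc $(u_j,t_j)$ by a copy of $H_q$ together with its commodities. The vertices $a,b$ of the copy are identified with $u_j,t_j$, and its costs are divided by $3r$. All arcs can be drawn above the line without crossings, so the underlying graph is outerplanar.

**Lemma 4.** *In $H_q$, commodity $j$ of any gadget has exactly two shortest paths. The direct one follows the backward arcs between consecutive vertices of that gadget and uses $(s_1,t_r)$. The indirect one goes forward to $b$, takes $(b,u_j)$, and then uses all forward arcs between $u_j$ and $t_j$.*

*Proof.* In $H_1$, the direct path costs $2(j-1)+2+3(r-j)=3r-j$. Every other $s_j$–$t_j$ path goes to $b$, takes an arc $(b,u_h)$ and follows the line to $t_j$. It costs $3r-h$ if $h\le j$, and $3r-j+2(h-j)-1$ if $h>j$. This proves the claim for $q=1$.

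No arc of $H_q$ enters $a$. A copy inside $H_{q+1}$ can therefore be traversed only from $a$ to $b$, and its forward path is the only traversal of cost $0$. This gives the claim for the commodities of the outermost gadget. A commodity inside a copy has distance less than $1$. Leaving the copy and returning requires a backward arc of the outermost gadget, which costs at least $1$. The claim follows by induction. ∎

### 4.2 Terminals on One Face

The second construction starts from a system of points and lines. Such systems were turned into planar graphs with prescribed shortest paths by Bodwin et al. [BDG+24]. Here each line must provide $r$ shortest paths with the same endpoints.

Let $M:=r^{2r+6}$. Consider the lines $\xi\mapsto a\xi+b$ with $a\in[r^2]$ and integers $-r^2M<b\le M$. Their number $k$ is at most $2r^4M$, and each point of $[M]^2$ lies on $r^2$ of them.

**Lemma 5.** *For each $(u,v)\in[M]^2$ one can choose a set $S_{u,v}$ of $r$ lines through $(u,v)$ such that, under every colouring of the lines with $r$ colours, some $S_{u,v}$ is monochromatic.*

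*Proof.* Choose the sets independently and uniformly at random. Under a fixed colouring, some $r$ of the lines through each point share a colour. So each set is monochromatic with probability at least $r^{-2r}$. The probability that some colouring has no monochromatic set is at most

$$r^k\exp(-M^2r^{-2r})\le\exp\bigl(r^4M(2\ln r-r^2)\bigr)<1.\qquad∎$$

Each line $i=(a,b)$ becomes a commodity of demand $1$. For an integer $u$, put $\theta_i(u):=0$ if $i$ belongs to a set $S_{u,v}$, and $\theta_i(u):=\frac12$ otherwise. Interpolate linearly between integers. For $j\in[r]$, the $j$-th *lane* of $i$ is the graph of

$$\xi\mapsto a\xi+b+\frac{j+\theta_i(\xi)}{r+1}.$$

Distinct lanes with the same $a$ are disjoint. Two lanes with different $a$ cross exactly once, since their difference has slope of constant sign and absolute value at least $1-\frac1{r+1}$. For $(u,v)\in[M]^2$ and $j\in[r]$, the point $(u,v+\frac j{r+1})$ lies on the $j$-th lanes of the members of $S_{u,v}$ and on no other lane. We call these points *marked*.

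Cut off the lanes to the left and right of all crossings. At both ends, the lanes of each commodity $i$ are consecutive. We can thus join them at a vertex $s_i$ on the left and a vertex $t_i$ on the right without new crossings. Taking the crossing points as further vertices gives a plane graph with all $s_i$ and $t_i$ on the outer face.

Let $q(w)\ge2$ be the number of lanes containing the vertex $w$. The edge $ww'$ receives the positive cost $\frac12(q(w)+q(w'))-1$.

**Lemma 6.** *The shortest $s_i$–$t_i$ paths are exactly the lanes of $i$.*

*Proof.* Let $P$ be an $s_i$–$t_i$ path, and let $P^\circ$ be $P$ without its ends. The cost of $P$ is $r-1+\sum_{w\in P^\circ}(q(w)-1)$. Each edge belongs to exactly one lane, and $P^\circ$ has one more vertex than it has edges. So the cost equals

$$r-2+\sum_{\text{lanes }\Lambda}\bigl(\text{number of components of }P^\circ\cap\Lambda\bigr).$$

If a lane has a different value of $a$ than $i$, then its ends alternate with $s_i,t_i$ on the outer face, so it contributes at least $1$. The lanes of $i$ together contribute at least $1$. A lane of $i$ attains these bounds and meets no further lane, so it is a shortest path.

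Conversely, if $P$ is shortest, then the lanes of $i$ contribute a single component. It contains both ends of $P^\circ$, so $P$ is a lane. ∎

Finally, split every marked point into two vertices joined by an edge of cost $0$. Attach the edges from the left to one vertex and the edges from the right to the other. The graph remains plane, and each of the $r$ lanes through the point uses the new edge. Contracting the new edges shows that Lemma 6 still holds.

### 4.3 Proof of Theorem 3

In both cases $x$ will use only shortest paths. Every flow $y$ with $c^\top y\le c^\top x$ must then do the same.

(i) Take $H_r$, which has $r^{O(r)}$ vertices, and split each demand evenly between its two shortest paths. The arc $(s_1,t_r)$ of every gadget has load $r/2$. Every forward arc $(u_j,t_j)$ of an innermost gadget lies on one indirect path from each of the $r$ levels, so it also has load $r/2$.

If $y$ routes all commodities of some gadget directly, then the arc $(s_1,t_r)$ of that gadget has load $r$. Otherwise, every gadget has a commodity that is routed indirectly. Starting from the outermost gadget, repeatedly descend into the copy traversed by such a commodity. This leads to an arc $(u_j,t_j)$ of an innermost gadget with load $r$.

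(ii) Take the graph of Section 4.2, which has $O(k^2r^2)=r^{O(r)}$ vertices, and send $1/r$ along every lane. All loads are at most $1$. The flow $y$ chooses a lane for each commodity and thereby colours the lines with $r$ colours. By Lemma 5, all members of some $S_{u,v}$ choose the same index $j$. The edge at the corresponding marked point has load $r\ge1+r/2$. ∎

## 5 Conclusions

In undirected outerplanar graphs, an additive error of $O(D)$ is compatible with preserving the cost exactly. This is no longer true if the edges are directed, or if the graph may have interior vertices while the terminals stay on the outer face.

We have not determined the best constant in Theorem 1. By [AS26] it lies between $\frac43$ and $14$, and for cycles the bound of [STVZ26] remains better than ours. We also do not know whether a constant exists for undirected series-parallel graphs. Our proof uses the cyclic order of all terminals, which these graphs do not provide.
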